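\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the minimal period theorem for brake solutions of partially convex reversible Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y. Zhou proved that a reversible superquadratic Hamiltonian system with $H_{qq}>0$ away from the origin has, for each $T>0$, a $T$-periodic brake solution whose minimal period is $T$ if $H_{pp}\ge0$ along it or if $n=1$. We give a short proof of this theorem. A Legendre transform in $q$ alone leads to a Dirichlet problem, and explicit test functions show that an iterated solution cannot be its mountain pass point. No Maslov-type index is needed, and the only result quoted from critical point theory is the deformation lemma.
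\end{abstract}

\tableofcontents

\section{Introduction and Main Results}\label{s:intro}
\subsection{A mountain pass theorem with an involution}
We begin with an abstract critical point theorem, and then use it to reprove the main theorem of Zhou \cite{Zhou} on the minimal period of brake solutions.

The mountain pass theorem is due to Ambrosetti and Rabinowitz \cite{AR}. The shape of the sublevel sets near the resulting critical point, and its Morse index, were studied in \cite{Hofer,EH87,LS,GP}. We need only the following simple statement of this kind.

Let $E$ be a real Hilbert space and $f\in C^1(E,\R)$. Consider these conditions.
\begin{enumerate}
\item[(f1)] $f$ satisfies (PS): a sequence along which $f$ is bounded and $f'\to0$ has a convergent subsequence.
\item[(f2)] For each $u\in E$ there is a bounded symmetric bilinear form $Q_u$ on $E$ such that, for all fixed $\xi,\zeta\in E$, we have $Q_u(\xi,\zeta)=\frac{d}{ds}\big|_{s=0}f'(u+s\xi)\zeta$, and this number depends continuously on $u$.
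\item[(f3)] $f\circ\sigma=f$ for a linear isometry $\sigma$ of $E$ with $\sigma^2=1$.
\end{enumerate}

\begin{theorem}\label{t:mp}
Assume {\rm(f1)--(f3)}. Let $e\in E$, and suppose that
\[
d:=\inf_c\max_{0\le s\le1}f(c(s))>\max\{f(0),f(e)\},
\]
the infimum being taken over all continuous paths $c$ from $0$ to $e$. Then $f$ has a critical point $u$ with $f(u)=d$ such that
\begin{enumerate}
\item[\rm(a)] $Q_u$ is not negative definite on any two-dimensional subspace;
\item[\rm(b)] if $\sigma u=u$, then $Q_u(\xi,\xi)\ge0$ for every $\xi$ with $\sigma\xi=-\xi$.
\end{enumerate}
\end{theorem}

\subsection{The minimal period problem for brake solutions}
Write $x=(p,q)\in\R^n\times\R^n$, $J(p,q)=(-q,p)$ and $N(p,q)=(-p,q)$. A \emph{$T$-periodic brake solution} for $H\in C^2(\R^{2n},\R)$ is a solution of
\begin{equation}\label{e:HS}
\dot x=JH'(x),\qquad x(-t)=Nx(t),\qquad x(t+T)=x(t).
\end{equation}
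The differential equation reads $\dot p=-H_q$, $\dot q=H_p$. We label the hypotheses as in \cite{Zhou}.
\begin{enumerate}
\item[(H1)] $H\ge0$.
\item[(H2)] $H(x)=o(|x|^2)$ as $x\to0$.
\item[(H3)] For some $\mu>2$ and $\bar r>0$, $\;0<\mu H(x)\le x\cdot H'(x)$ whenever $|x|\ge\bar r$.
\item[(H4)] $H\circ N=H$.
\item[(H0)$^{q+}$] $H_{qq}(x)$ is positive definite whenever $x\ne0$.
\end{enumerate}

Under (H1)--(H3), Rabinowitz \cite{Rab} found non-constant periodic solutions of every period and conjectured that the minimal period can also be prescribed. Ekeland and Hofer \cite{EH85} confirmed this when $H''$ is positive definite away from the origin. For brake solutions, Liu \cite{Liu} obtained minimal period $T$ or $T/2$ in the strictly convex case. Zhang \cite{Zhang} reached the same alternative when $H''\ge0$ and (H0)$^{q+}$ holds, and also when $n=1$. Zhou \cite{Zhou} removed the value $T/2$ and weakened the convexity assumption.

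\subsubsection{Main result}
\begin{theorem}\label{t:main}
Let $H\in C^2(\R^{2n},\R)$ satisfy {\rm(H1)--(H4)} and {\rm(H0)$^{q+}$}, and let $T>0$. Then \eqref{e:HS} has a non-constant solution $\bar x$ whose minimal period is $T$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $H_{pp}(\bar x(t))$ is positive semidefinite for all $t$;
\item[\rm(ii)] $n=1$;
\item[\rm(iii)] $H_q(\bar x(t))=0$ for some $t$.
\end{enumerate}
\end{theorem}

Cases (i) and (ii) are exactly \cite[Theorem 1.4]{Zhou}. Case (iii) is a small addition, which contains (ii) by Rolle's theorem. The results of \cite{Zhou} on subharmonics and on potential wells are not considered here.

\subsubsection{Methods and earlier ideas}
The proof in \cite{Zhou} works with a shifted dual action on a space $L^\beta$, $\beta<2$. It transfers the topology of the sublevel sets to $L^\infty$, reduces to finite dimensions, and identifies the Morse index with a Maslov-type index. That index is then estimated by Bott-type formulae, the H\"ormander index and spectral flow.

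Two observations make these steps unnecessary. First, (H0)$^{q+}$ is the Legendre condition if $p$ is regarded as the position. So \eqref{e:HS} is a classical Lagrangian problem with $p(0)=p(T/2)=0$. Second, $H_{pp}\ge0$ says that the second variation is nonpositive on the solutions $\eta$ of the first order equation $\dot\eta+H_{qp}\eta=0$. At a solution of minimal period $T/k$, pieces of the functions $\dot p-\eta$ then give $k-1$ negative directions. Theorem \ref{t:mp}(a) excludes $k\ge3$, and Theorem \ref{t:mp}(b) excludes $k=2$.

Several ingredients are borrowed. Property (a) is the familiar index bound of \cite{Hofer,LS}. Property (b) is an abstract form of the time shift argument of Ekeland and Hofer \cite{EH87}, which Zhou applied to the half period. The use of the Jacobi field $\dot x$, and of the sign of the action to rule out constant $q$, also follows \cite{Zhou}. Pieces of the velocity serve as test functions in Long's work on even potentials \cite{Long}. Duan and Wu \cite{DW} recently settled the minimal period problem for such potentials. They too perturb isotropic test functions into negative ones and connect the sublevel set near an iterate, and they finish with a surgery on orbits which we do not need.

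Section \ref{s:critical} proves Theorem \ref{t:mp} and sets up the variational problem. Section \ref{s:index} constructs the negative directions. Section \ref{s:proof} combines the two.

\section{Study of the critical point}\label{s:critical}
\subsection{Existence of the critical point}
Let $\Cr(f,d)$ be the set of critical points of $f$ at the level $d$. We quote the deformation lemma in the following form.

\begin{lemma}[{\cite[Theorem II.3.4]{Struwe}}]\label{l:def}
Let $f\in C^1(E,\R)$ satisfy {\rm(PS)}, let $d\in\R$ and $\bar\varepsilon>0$, and let $O$ be an open set containing $\Cr(f,d)$. There are $\varepsilon>0$ and a continuous map $\Phi\colon E\to E$ which fixes each point of $\{|f-d|\ge\bar\varepsilon\}$ and sends $\{f<d+\varepsilon\}$ into $\{f<d-\varepsilon\}\cup O$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:mp}]
Let $U_0$ be the path component of $0$ in $\{f<d\}$, and let $U_1=\{f<d\}\setminus U_0$. Both sets are open, and both are $\sigma$-invariant because $\sigma0=0$. By the definition of $d$ we have $e\in U_1$.

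\emph{Step 1: a point $u\in\Cr(f,d)$ violating {\rm(a)} or {\rm(b)} lies in exactly one of $\cl(U_0)$ and $\cl(U_1)$.}
The form $Q_u$ is negative definite on a subspace $V$, where either $\dim V=2$, or $\dim V=1$, $\sigma u=u$ and $\sigma|_V=-1$. By (f2) there is $\delta>0$ such that $Q_w$ is negative definite on $V$ for $\|w-u\|\le2\delta$. Let $\Sigma$ be the sphere of radius $\delta$ in $V$. Concavity gives, for $\|w-u\|\le\delta$ and $\xi\in\Sigma$,
\begin{equation}\label{e:descent}
f'(w)\xi\le0\quad\Longrightarrow\quad f(w+s\xi)<f(w)\quad\text{for }0<s\le1.
\end{equation}
Taking $w=u$ shows that $u+\Sigma\subset\{f<d\}$. This set is a circle, or a pair of points exchanged by $\sigma$. Hence it lies in a single $U_i$, and $u\in\cl(U_i)$ by \eqref{e:descent}.

Since $\Sigma$ is compact, $w+\Sigma\subset U_i$ for all $w$ near $u$. For such a $w$ with $f(w)<d$, choose $\xi\in\Sigma$ with $f'(w)\xi\le0$. By \eqref{e:descent} the segment from $w$ to $w+\xi$ lies in $\{f<d\}$, so $w\in U_i$. Thus $u\notin\cl(U_{1-i})$.

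\emph{Step 2.} Suppose that no point of $\Cr(f,d)$ satisfies both (a) and (b). The sets
\[
O_i=\{w\in E:\dist(w,U_i)<\dist(w,U_{1-i})\},\qquad i=0,1,
\]
are open and disjoint, and $U_i\subset O_i$. By Step 1, $O=O_0\cup O_1$ contains $\Cr(f,d)$. Apply Lemma \ref{l:def} with $\bar\varepsilon=d-\max\{f(0),f(e)\}$, and take a path from $0$ to $e$ in $\{f<d+\varepsilon\}$. Its image under $\Phi$ is a path in $O$ from $0\in O_0$ to $e\in O_1$, which is impossible.
\end{proof}

\subsection{Application to partially convex reversible systems}
From now on $H$ satisfies the hypotheses of Theorem \ref{t:main}. Put $S=T/2$ and $\omega=\pi/S$. For a function $F$ on $\R^{2n}$, write
\[
W_F(x)=\tfrac12\,x\cdot F'(x)-F(x).
\]
We first make $H$ quadratic at infinity and remove the degeneracy of $H_{qq}$ at the origin. The a priori estimate is part (iii) of the lemma.

\begin{lemma}\label{l:mod}
There are $\hat H\in C^2(\R^{2n},\R)$ and positive constants $M,\Lambda,\lambda$, with $\lambda\notin\omega\Z$, such that:
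\begin{enumerate}
\item[\rm(i)] $\hat H\circ N=\hat H$, $\hat H_{qq}$ is positive definite everywhere, and $\hat H-\frac\lambda2|x|^2$ is constant outside a ball;
\item[\rm(ii)] $\hat H\ge\max\{0,\omega|x|^2-M\}$, and $\hat H(p,q)\le\Lambda|q|^2+o(|p|^2)$ as $p\to0$, uniformly in $q$;
\item[\rm(iii)] if $x$ is a non-constant $T$-periodic solution of $\dot x=J\hat H'(x)$ and $W_{\hat H}(x(t_0))\le M$ for some $t_0$, then $\hat H=H$ in a neighborhood of $x(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating (H3) along rays gives $H\ge a|x|^\mu$ for $|x|\ge\bar r$, with some $a>0$. Also $W_H\ge(\frac\mu2-1)H$ there. Hence
\begin{equation}\label{e:growth}
H(x)/|x|^2\to\infty\quad\text{and}\quad W_H(x)\to\infty\qquad\text{as }|x|\to\infty.
\end{equation}
Choose $M>0$ with $H\ge\omega|x|^2-M$. The set $Z=\{W_H\le M+1\}$ is compact. Put $h=\max_ZH$, and choose $R>0$ such that $H>h$ for $|x|\ge R$. In particular $Z\subset\{|x|<R\}$.

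\emph{Step 1: infinity.} Let $G=\frac\lambda2(|x|^2-R^2)-1$, with $\lambda\notin\omega\Z$ so large that
\[
G>H+1\ \text{ for }|x|=2R,\qquad G\ge\omega|x|^2\ \text{ for }|x|\ge2R,
\]
and that the constant $W_G=\frac\lambda2R^2+1$ exceeds $M+1$. Fix a convex $\theta\in C^2(\R)$ with $\theta(s)=0$ for $s\le-1$ and $\theta(s)=s$ for $s\ge1$. With $g=G-H$, define a smoothed maximum of $H$ and $G$ by
\[
F=H+\theta(g)\ \text{ for }|x|\le2R,\qquad F=G\ \text{ for }|x|\ge2R.
\]
The two formulae agree near $|x|=2R$, so $F\in C^2$. Moreover $F\circ N=F$, $F\ge\max\{0,\omega|x|^2-M\}$, and $F=H$ for $|x|\le R$. For $|x|\le2R$, putting $b=\theta'(g)\in[0,1]$, we compute
\begin{align*}
F''&=(1-b)H''+b\lambda I+\theta''(g)\,g'\otimes g',\\
W_F&=(1-b)W_H+bW_G+g\theta'(g)-\theta(g).
\end{align*}
By the first formula, $F_{qq}$ is positive definite for $x\neq0$. By convexity, $g\theta'(g)-\theta(g)\ge-\theta(0)\ge-1$. The second formula therefore gives
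\begin{equation}\label{e:W}
W_F>M\qquad\text{for }|x|\ge R.
\end{equation}

\emph{Step 2: the origin.} By (H2), $H$, $H'$ and $H''$ vanish at $0$. Choose $r\in(0,R/2)$ with $\|H''\|<1/T$ for $|x|\le2r$. Let $\chi\ge0$ be a smooth radial function, equal to $1$ near $0$ and compactly supported in $\{|x|<r\}$. Set
\[
\hat H=F+\varepsilon\chi(x)|q|^2 .
\]
For small $\varepsilon>0$ we still have $\|\hat H''\|<1/T$ for $|x|\le2r$. We also have $\hat H_{qq}>0$ everywhere: near $0$ it equals $H_{qq}+2\varepsilon I$, and on the rest of the support of $\chi$ the matrix $H_{qq}$ is uniformly positive. This gives (i) and the lower bound in (ii).

As $\hat H''$ is bounded, $\hat H\le\frac\Lambda2|x|^2$ for some $\Lambda\ge\varepsilon$. So $\hat H\le\Lambda|q|^2$ when $|q|\ge|p|$. When $|q|\le|p|$ and $p\to0$, (H2) gives $\hat H\le\varepsilon|q|^2+o(|p|^2)$. This proves (ii).

\emph{Step 3: proof of {\rm(iii)}.} Suppose that $x$ meets $\{|x|<r\}$. Its speed is at most $2r/T$ while $|x|\le2r$, so it cannot reach $|x|=2r$ within time $T/2$, forwards or backwards. Hence $|x|<2r$ and $|\ddot x|\le|\dot x|/T$ at all times. Wirtinger's inequality $\frac{2\pi}T\|\dot x\|_{L^2(0,T)}\le\|\ddot x\|_{L^2(0,T)}$ then forces $\dot x=0$ (cf.\ \cite{Yorke}), a contradiction.

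Thus $\hat H=F$ near $x(\R)$. By \eqref{e:W} we have $|x(t_0)|<R$, and so $x(t_0)\in Z$. Conservation of energy gives $F(x(t))\le h$ for all $t$. Since $F=H>h$ on the sphere $|x|=R$, the orbit stays in $\{|x|<R\}$, where $F=H$.
\end{proof}

Now take the Legendre transform in $q$:
\[
L(p,v)=\max_{q\in\R^n}\{-v\cdot q-\hat H(p,q)\}.
\]
By Lemma \ref{l:mod}(i), $\hat H_{qq}$ is uniformly positive definite. So the maximum is attained at the unique solution $q=q(p,v)$ of $v=-\hat H_q(p,q)$, which is $C^1$ in $(p,v)$, and
\begin{equation}\label{e:L1}
L_v=-q,\qquad L_p=-\hat H_p(p,q).
\end{equation}
Hence $L\in C^2$. Put $A=\hat H_{qq}$, $C=(\hat H_{q_ip_j})_{i,j}$ and $D=\hat H_{pp}$, evaluated at $(p,q)$. The derivative of $q(p,v)$ in the direction $(\xi,w)$ is $-A^{-1}(w+C\xi)$, and therefore
\begin{equation}\label{e:L2}
L''\big[(\xi,w),(\xi,w)\big]=A^{-1}(w+C\xi)\cdot(w+C\xi)-D\xi\cdot\xi .
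\end{equation}
In particular $L''$ is bounded, and $L_{vv}\ge\kappa I$ for some $\kappa>0$. Lemma \ref{l:mod} also gives $L(-p,v)=L(p,v)$, $L(0,0)=0$, and
\begin{gather}
L=\frac{|v|^2}{2\lambda}-\frac\lambda2|p|^2+\text{const}\quad\text{outside a compact set},\label{e:Linf}\\
\frac{|v|^2}{4\Lambda}-o(|p|^2)\le L(p,v)\le\frac{|v|^2}{4\omega}-\omega|p|^2+M.\label{e:Lbd}
\end{gather}
The lower bound holds as $p\to0$, uniformly in $v$, and the upper bound holds everywhere.

On $E=W^{1,2}_0([0,S],\R^n)$, with the norm $\|p\|=\|\dot p\|_{L^2}$, define
\[
f(p)=\int_0^SL(p,\dot p)\,dt,\qquad(\sigma p)(t)=-p(S-t).
\]

\begin{proposition}\label{p:hyp}
For a suitable $e\in E$, the pair $f,\sigma$ satisfies the hypotheses of Theorem \ref{t:mp}, and $0<d\le MS$.
\end{proposition}

\begin{proof}
Since $L''$ is bounded and continuous, $f$ is $C^1$. By dominated convergence, (f2) holds with
\[
Q_p(\xi,\zeta)=\int_0^SL''(p,\dot p)\big[(\xi,\dot\xi),(\zeta,\dot\zeta)\big]\,dt .
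\]
Condition (f3) follows from $L(-p,v)=L(p,v)$.

By \eqref{e:Linf}, $\nabla f$ is the sum of a bounded map and a self-adjoint linear operator. This operator is diagonal in the basis of sine functions $\sin(j\omega t)$, $j\ge1$, with eigenvalues $\lambda^{-1}-\lambda(j\omega)^{-2}$. It is invertible because $\lambda\notin\omega\Z$. So a (PS) sequence $p_m$ is bounded, and we may assume that $p_m\to p$ weakly in $E$ and uniformly. As $L'$ is Lipschitz and $L_{vv}\ge\kappa I$, there is a constant $c_1$ with
\[
\big(f'(p_m)-f'(p)\big)(p_m-p)\ge\kappa\|p_m-p\|^2-c_1\|p_m-p\|\,\|p_m-p\|_{L^\infty}.
\]
The left side tends to $0$, so $p_m\to p$ in $E$. This is (f1).

We have $f(0)=0$. By \eqref{e:Lbd} and $\|p\|_{L^\infty}\le\sqrt S\|p\|$, we have $f(p)\ge\|p\|^2/(8\Lambda)$ near $0$. For $\varphi(t)=\sin(\omega t)\,p_0$ with $|p_0|=1$, \eqref{e:Lbd} gives $f(s\varphi)\le MS-\frac{3\pi}8s^2$. Take $e=s\varphi$ with $s$ so large that $f(e)<0$. Then $0<d\le MS$.
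\end{proof}

\begin{proposition}\label{p:sol}
Let $p$ be a critical point of $f$ with $0<f(p)\le MS$. Then $p$ is the first component of a solution $x=(p,q)$ of \eqref{e:HS}, the function $q$ is non-constant, and $\hat H=H$ near $x(\R)$.
\end{proposition}

\begin{proof}
Put $q=-L_v(p,\dot p)$, so that $\dot p=-\hat H_q(p,q)$. By \eqref{e:L1}, the equation $f'(p)=0$ says that $\dot q=\hat H_p(p,q)$ weakly. So $x=(p,q)$ is continuous, and is a $C^2$ solution of $\dot x=J\hat H'(x)$. It extends to $\R$ because $\hat H'$ is Lipschitz.

For $a=0$ and $a=S$, the curve $Nx(2a-t)$ solves the same equation and agrees with $x$ at $t=a$. Hence $x(-t)=Nx(t)=x(T-t)$, and $x$ is $T$-periodic. Integration by parts gives
\[
f(p)=\int_0^S(-\dot p\cdot q-\hat H)\,dt=\int_0^S(p\cdot\dot q-\hat H)\,dt=\int_0^SW_{\hat H}(x)\,dt,
\]
the last integral being the average of the other two. Since $f(p)>0$ and $\hat H\ge0$, the function $q$ is non-constant. Since $f(p)\le MS$, Lemma \ref{l:mod}(iii) applies.
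\end{proof}

\section{The Morse index of an iterated brake solution}\label{s:index}
Let $x=(p,q)$ be as in Proposition \ref{p:sol}, and suppose that its minimal period is $T/k$ with $k\ge2$. Put $\tau=S/k$ and $Q=Q_p$, and evaluate $A,C,D$ along $x$. We have $x(2j\tau-t)=Nx(t)$ for all $j\in\Z$. Consequently,
\begin{equation}\label{e:parity}
\text{about each point of }\tau\Z,\quad \dot p\text{ is even, while }\dot q\text{ and }C\text{ are odd}.
\end{equation}
In particular $\dot q=0$ on $\tau\Z$. Also $\dot q$ does not vanish identically on any interval $(j\tau,(j+1)\tau)$, since $q$ is non-constant.

For a function $\xi$ of class $W^{1,2}$, put $y_\xi=-A^{-1}(\dot\xi+C\xi)$. By \eqref{e:L2}, $Q=Q^{[0,S]}$, where
\[
Q^{[a,b]}(\xi,\zeta)=\int_a^b\big(-y_\xi\cdot(\dot\zeta+C\zeta)-D\xi\cdot\zeta\big)\,dt .
\]
The linearized Hamiltonian system along $x$ is
\begin{equation}\label{e:lin}
\dot\xi=-C\xi-Ay,\qquad\dot y=D\xi+C^{\mathsf T}y .
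\end{equation}
We use it in two ways. First, $(\dot p,\dot q)$ solves \eqref{e:lin}. Hence $y_{\dot p}=\dot q$ and
\begin{equation}\label{e:Jac}
Q^{[a,b]}(\dot p,\zeta)=-\big[\dot q\cdot\zeta\big]_a^b\qquad\text{for all }\zeta\in W^{1,2}([a,b],\R^n).
\end{equation}
Second, let $\xi$ belong to $\ker Q=\{\xi\in E:Q(\xi,\cdot)=0\}$. Then $(\xi,y_\xi)$ solves \eqref{e:lin} on $[0,S]$ weakly, hence classically. As $\xi(0)=0$, uniqueness for the initial value problem gives
\begin{equation}\label{e:uniq}
\xi\in\ker Q\ \text{ and }\ y_\xi(0)=0\quad\Longrightarrow\quad\xi=0 .
\end{equation}

\begin{lemma}\label{l:test}
Suppose that $D(t)\ge0$ for all $t$, or that $\dot p$ has a zero. Then $E$ has a subspace $V$ of dimension $k-1$ on which $Q\le0$ and with $V\cap\ker Q=\{0\}$. If $k=2$, we can take $\sigma|_V=-1$.
\end{lemma}

\begin{proof}
In each case $V$ will be spanned by functions $\xi_0,\dots,\xi_{k-2}$, where $\xi_j$ is even about $(j+1)\tau$. For $k=2$ we have $S=2\tau$, so this means $\sigma\xi_0=-\xi_0$.

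\emph{Case 1: $D\ge0$.} Consider the equation
\begin{equation}\label{e:eta}
\dot\eta+C\eta=0,\qquad\text{that is,}\qquad y_\eta=0 .
\end{equation}
By \eqref{e:parity} and uniqueness, each solution is even about each point of $\tau\Z$. Let $\eta_j$ be the solution with $\eta_j(j\tau)=\dot p(j\tau)$. Then $\dot p-\eta_j$ vanishes at $j\tau$ and is even about $(j+1)\tau$, so it also vanishes at $(j+2)\tau$. Thus
\[
\xi_j=(\dot p-\eta_j)\,\mathbf 1_{[j\tau,(j+2)\tau]}\in E,\qquad0\le j\le k-2 .
\]

Let $\xi=\sum_js_j\xi_j$, and put $s_{-1}=s_{k-1}=0$. On the interval $I_j=[j\tau,(j+1)\tau]$, $0\le j\le k-1$, we have
\[
\xi=(s_{j-1}+s_j)\,\dot p+\eta,\qquad y_\xi=(s_{j-1}+s_j)\,\dot q,
\]
for some solution $\eta$ of \eqref{e:eta}. Since $\dot q$ vanishes at both ends of $I_j$, \eqref{e:Jac} gives $Q^{I_j}(\dot p,\cdot)=0$. Therefore
\[
Q^{I_j}(\xi,\xi)=Q^{I_j}(\eta,\eta)=-\int_{I_j}D\eta\cdot\eta\,dt\le0 .
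\]
Summing over $j$ gives $Q(\xi,\xi)\le0$.

If $\xi\in\ker Q$, then $y_\xi(0)=s_0\dot q(0)=0$, so $\xi=0$ by \eqref{e:uniq}. If $\xi=0$, then $y_\xi=0$. As $\dot q\not\equiv0$ on $I_j$, we get $s_{j-1}+s_j=0$ for each $j$, and all the $s_j$ vanish. So the $\xi_j$ are linearly independent.

\emph{Case 2: $\dot p$ has a zero.} The velocity $\dot x$ never vanishes, and $\dot q=0$ on $\tau\Z$. So $\dot p\ne0$ on $\tau\Z$. By \eqref{e:parity}, $\dot p$ has a zero $t_0\in(0,\tau)$, and further zeros $t_j=2j\tau-t_{j-1}\in(j\tau,(j+1)\tau)$. Set
\[
\xi_j=\dot p\,\mathbf 1_{[t_j,t_{j+1}]}\in E,\qquad0\le j\le k-2 .
\]
These functions are nonzero and their supports do not overlap, so they are independent. By \eqref{e:Jac}, $Q$ vanishes on their span. Each element of the span is zero on $[0,t_0]$, so $V\cap\ker Q=\{0\}$ by \eqref{e:uniq}.
\end{proof}

\begin{proposition}\label{p:index}
Under the hypothesis of Lemma \ref{l:test}, $Q$ is negative definite on a subspace of dimension $k-1$. If $k=2$, then $\sigma p=p$, and this subspace can be chosen so that $\sigma=-1$ on it.
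\end{proposition}

\begin{proof}
Write $Q(\xi,\zeta)=\langle B\xi,\zeta\rangle$ with $B$ bounded and self-adjoint. Put $P=1-\varepsilon B$, where $\varepsilon>0$ and $\varepsilon\|B\|\le1$. For nonzero $\xi\in V$ we have $B\xi\neq0$, and
\[
Q(P\xi,P\xi)=Q(\xi,\xi)-2\varepsilon\|B\xi\|^2+\varepsilon^2Q(B\xi,B\xi)\le-\varepsilon\|B\xi\|^2<0 .
\]
So $P$ is injective on $V$, and $Q$ is negative definite on $PV$.

If $k=2$, then $p(S-t)=p(2\tau-t)=-p(t)$, that is, $\sigma p=p$. By (f3), $Q$ is then $\sigma$-invariant. Hence $\sigma$ commutes with $B$ and with $P$, and $\sigma=-1$ on $PV$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}
\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:hyp} and Theorem \ref{t:mp}, $f$ has a critical point $p$ which has properties (a) and (b) and satisfies $0<f(p)\le MS$. Proposition \ref{p:sol} turns it into a non-constant solution $\bar x=(p,q)$ of \eqref{e:HS}, with $\hat H=H$ near the orbit. Its minimal period is $T/k$ for some integer $k\ge1$.

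In case (i) we have $D(t)=H_{pp}(\bar x(t))\ge0$. In case (ii), $\dot p$ has a zero by Rolle's theorem, because $p(0)=p(S)=0$. In case (iii), $\dot p=-H_q(\bar x)$ has a zero by assumption. So Proposition \ref{p:index} applies in all three cases if $k\ge2$. It contradicts (a) if $k\ge3$, and it contradicts (b) if $k=2$. Hence $k=1$.
\end{proof}

\begin{remark}
Hypothesis (H3) was used only through \eqref{e:growth}. Theorem \ref{t:main} therefore remains true with the weaker condition \eqref{e:growth} in its place.
\end{remark}

\end{document}
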